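\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\cF}{\mathcal{F}}

\title{Exact nodal domain counts for dumbbell and chain domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the nodal domains of Neumann eigenfunctions on planar domains made of $M$ fixed chambers joined by thin necks. For a dumbbell, the nodal deficiency is the sum of two local deficiencies, one for each end, when the limiting nodal sets have no crossings, and it obeys two-sided bounds when they do. The limiting eigenvalue may be multiple. We assume only that no corresponding eigenfunction of an end vanishes where the neck is attached, and this assumption cannot be removed. At simple nondegenerate limiting eigenvalues the same formula holds on every tree. We deduce the conjecture of Beck, Canzani and Marzuola that the first $M+1$ eigenfunctions of a nondegenerate tree are Courant sharp. For chambers joined in a line, the first $M$ eigenfunctions are Courant sharp with no nondegeneracy assumption. The proofs use a compactness argument in which each chamber and each neck is normalized separately.
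\end{abstract}

\maketitle

\section{Introduction}

We count the nodal domains of Neumann eigenfunctions on planar domains consisting of fixed chambers joined by thin necks. The aim is a formula for the count in terms of the separate chambers and necks.

The nodal domains of a function $u$ are the components of $\{u>0\}$ and of $\{u<0\}$. We denote their numbers by $\nu^+(u)$ and $\nu^-(u)$, and the total by $\nu(u)$. By Courant's theorem \cite{CH}, the $j$-th Neumann eigenfunction $u_j$ of a bounded domain has $\nu(u_j)\le j$. The difference $j-\nu(u_j)$ is the nodal deficiency, and $u_j$ is Courant sharp if it is zero.

The limiting spectrum of a dumbbell was found by Jimbo \cite{Jim} and Arrieta \cite{Arr}, and Gadyl'shin \cite{Gad} gave full expansions in three dimensions. Beck and Lyons \cite{BL} computed the nodal deficiency for symmetric dumbbells. Beck, Canzani and Marzuola \cite{BCM} treated general dumbbells at simple limiting eigenvalues. They showed that the eigenfunction is modeled by a Green's function on an end where it tends to zero, derived upper and lower bounds for the nodal count, and made a conjecture for longer chains. Here we turn those bounds into a formula, remove the simplicity assumption, and prove the conjecture.

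We use the chain domains of \cite{BCM23}.

\begin{defn}[Chain domain]\label{defn:chain}
Let $D_1,\dots,D_M$, $M\ge2$, be bounded connected Lipschitz domains in $\R^2$ with disjoint closures, called chambers. Let $F_e:[0,L_e]\times[-t_0,t_0]\to\R^2$ be $K$ smooth embeddings with disjoint images and $|\pa_sF_e(s,0)|=1$. Assume that the image of $F_e$ meets $\bigcup\bar D_i$ exactly in the arcs $s=0$ and $s=L_e$, each of which lies in a smooth part of the boundary of a chamber. Given open intervals $I_e$ of length $w_e$ with $0\in\bar I_e$, set
\[
Q_e=F_e([0,L_e]\times I_e),\qquad \Omega(w)=\bigcup_iD_i\cup\bigcup_eQ_e,\qquad w=\max_ew_e.
\]
The $Q_e$ are the necks, and $F_e(0,0)$, $F_e(L_e,0)$ are the attachment points. The graph whose vertices are the chambers and whose edges are the necks is assumed connected. Its cycle rank is $\beta=K-M+1$. A dumbbell is the case $M=2$, $K=1$.
\end{defn}

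The widths are unrelated unless we say that they are \emph{equal}, meaning that $w_e=w$ for all $e$. Fixed ratios of widths reduce to this case by rescaling $t$ in $F_e$. ``For small $w$'' means for all $w<w_0$, where $w_0$ depends on the chambers, the maps $F_e$ and the index $j$.

Let $\lambda_j^w$ and $\varphi_j^w$ be the Neumann eigenvalues and orthonormal eigenfunctions of $\Omega(w)$. With $h_e(s)=|\det DF_e(s,0)|$, the equation in a neck is
\begin{equation}\label{eq:ode}
(h_eg')'+\lambda h_eg=0\quad\text{on }(0,L_e).
\end{equation}
At an attachment point $p$, we write $g(p)$ for the end value of $g$. We write $\pa g(p)$ for $h_e(0)g'(0)$ or $-h_e(L_e)g'(L_e)$, according to the end. The \emph{limiting spectrum} $\{\lambda_j\}$ is the ordered union of the Neumann eigenvalues $\mu_k(D_i)$ and the Dirichlet eigenvalues $\tau_n(e)$ of \eqref{eq:ode}. Then $\lambda_j^w\to\lambda_j$ (Proposition \ref{prop:spec}), and $0=\lambda_M<\lambda_{M+1}$. For the value $\lambda>0$ under discussion, put
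\[
N_i=\#\{k:\mu_k(D_i)<\lambda\},\qquad N_e=\#\{n:\tau_n(e)<\lambda\}.
\]

If $\lambda$ is not an eigenvalue of $D_i$, let $G_i(\cdot,p;\lambda)$ be the Neumann Green's function of $-\Delta-\lambda$ with pole at $p\in\pa D_i$. It tends to $+\infty$ at $p$, so its sign is opposite to that in \cite{BCM}. For a function $f$ on $\bar D_i$, let $\unu(f)$ be the number of components of $\{f\ge0\}$ plus the number of components of $\{f\le0\}$. We say that $f$ has \emph{no crossings} if distinct nodal domains of the same sign have disjoint closures. For an eigenfunction or Green's function $f$, the \emph{local deficiencies} are
\[
\delta(f)=N_i+1-\nu(f),\qquad \bar\delta(f)=N_i+1-\unu(f).
\]
By Proposition \ref{prop:Green}, $0\le\delta(f)\le\bar\delta(f)\le N_i-1$, and $\delta(f)=\bar\delta(f)$ if $f$ has no crossings.

\begin{thm}\label{thm:dumbbell}
Let $\Omega(w)$ be a dumbbell with attachment points $p_1,p_2$, and let $\lambda=\lambda_j>0$. Assume that no eigenfunction of $D_i$ with eigenvalue $\lambda$ vanishes at $p_i$, for $i=1,2$. Let $f_i$ be such an eigenfunction if there is one, and $G_i(\cdot,p_i;\lambda)$ otherwise. Then, for small $w$, the eigenvalue $\lambda_j^w$ is simple and
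\begin{equation}\label{eq:main}
\sum_i\delta(f_i)\ \le\ j-\nu(\varphi_j^w)\ \le\ \sum_i\bar\delta(f_i).
\end{equation}
In particular, $j-\nu(\varphi_j^w)=\delta(f_1)+\delta(f_2)$ if $f_1$ and $f_2$ have no crossings.
\end{thm}

Theorems 1 and 2 of \cite{BCM} concern a straight neck of length $2$ and assume that $\lambda_{j-1}<\lambda_j<\lambda_{j+1}$. When $\lambda$ comes from an end, with eigenfunction $\psi$, they also assume $\psi(p)\ne0$ and $\cos(2\sqrt\lambda)\ne0$, and they give $N_e+3\le\nu(\varphi_j^w)\le j-\delta(\psi)$. They determine the count only when $N_i=1$ on each end that does not carry $\lambda$. In Theorem \ref{thm:dumbbell} there is no cosine condition, $\lambda$ may belong to both ends and to the neck at once, and the deficiency of the Green's function is accounted for. For mirror-image ends and $\lambda\notin\{\tau_n\}$, the formula is that of \cite[Theorem 1.5]{BL}.

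\begin{cor}\label{cor:dumbbell}
Under the hypothesis of Theorem \ref{thm:dumbbell}, for small $w$,
\[
\nu(\varphi_j^w)\ge j+2-N_1-N_2\ge N_e+3.
\]
If $\lambda_j\le\min_i\mu_2(D_i)$, then $\varphi_j^w$ is Courant sharp. This includes $j=3$, even if $\lambda_3=\lambda_4$.
\end{cor}

The remaining hypothesis is needed. Without it, one can have $\nu(\varphi_j^w)=2$ for $j=3$, and also for arbitrarily large $j$ (Section \ref{ex:odd}).

We turn to general chains. Suppose that $\lambda=\lambda_j>0$ occurs only once in the limiting spectrum, and call the chamber or neck that it comes from the \emph{source}. The \emph{order} $d$ of a chamber or neck is the least number of steps from a neck into a chamber on a path that reaches it from the source. If $e$ is attached to $D_i$ at $p$, then either $d(D_i)=d(e)+1$, and we call $p$ an \emph{inlet}, or $d(D_i)=d(e)$, and we call $p$ an \emph{outlet}. Start with an eigenfunction on the source. On the other chambers and necks, define $f_i$ and solutions $g_e$ of \eqref{eq:ode} by
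\begin{equation}\label{eq:system}
f_i=\sum_{\text{inlets }p\in\pa D_i}\pa g_e(p)\,G_i(\cdot,p;\lambda),\qquad
g_e(p)=\begin{cases}f_i(p)&\text{at an outlet,}\\0&\text{at an inlet.}\end{cases}
\end{equation}
These equations are solved uniquely in increasing order. We call $\lambda_j$ \emph{nondegenerate} if $f_i(p)\ne0$ at every outlet.

On a tree, each chamber other than the source has a single inlet $p_i$. Nondegeneracy then says that $G_i(q,p_i;\lambda)\ne0$ at its other attachment points $q$, and that the eigenfunction of a source chamber is nonzero at the attachment points of that chamber.

The \emph{skeleton} $X$ is the union of the $\bar D_i$ and the curves $F_e([0,L_e]\times\{0\})$. Let $\bff$ be the function on $X$ equal to $f_i$ on $\bar D_i$ and to $g_e$ on the open curves.

\begin{thm}\label{thm:chain}
Suppose that $\lambda_{j-1}<\lambda_j<\lambda_{j+1}$. The following hold for small $w$.
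\begin{enumerate}
\item[i)] If the graph is a tree and $\lambda_j$ is nondegenerate, then \eqref{eq:main} holds, with the sums taken over all chambers.
\item[ii)] If $\lambda_j$ is nondegenerate, and the widths are equal or the graph is a tree, then
\[
M+1-\beta+\sum_eN_e\ \le\ \unu(\bff)\ \le\ \nu(\varphi_j^w)\ \le\ \nu(\bff).
\]
If no $f_i$ has crossings, then $\nu(\varphi_j^w)=\nu(\bff)$.
\item[iii)] If the source is a chamber with eigenfunction $\psi$, then $j-\nu(\varphi_j^w)\ge\delta(\psi)$, with no further assumption.
\end{enumerate}
\end{thm}

Part iii) shows that the upper bound in \cite[Theorem 1]{BCM} requires neither $\psi(p)\ne0$ nor the cosine condition.

The difficulty in these theorems is that the eigenfunction has size $w^d$ on a piece of order $d$. Instead of constructing an expansion to that order, we divide the eigenfunction by a separate scale on each piece and pass to the limit. The main estimate says that a chamber sees a neck as a point source, with an error that is small compared with the flux scale of that same neck. Multiple limiting eigenvalues of a dumbbell are then ordered by a Pr\"ufer angle.

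\subsection{Courant sharpness and the graph of a chain domain}

For equal widths, the first $M$ eigenfunctions are governed, as in \cite{JM}, by the weighted graph problem
\begin{equation}\label{eq:graph}
\sum_{e=ii'}c_e(x_i-x_{i'})=\theta\,|D_i|\,x_i\quad(1\le i\le M),\qquad c_e=\Big(\int_0^{L_e}\frac{ds}{h_e}\Big)^{-1}.
\end{equation}
The \emph{reduced graph} is obtained by deleting loops and merging parallel edges.

\begin{thm}\label{thm:low}
Let the widths be equal. The following hold for small $w$.
\begin{enumerate}
\item[i)] Suppose that no eigenvector of \eqref{eq:graph} has a zero entry. Then $\nu(\varphi_j^w)\ge j-\beta$ for $j\le M$. The first $M$ eigenfunctions are all Courant sharp if and only if the reduced graph is a tree.
\item[ii)] If $0<\lambda_j\le\min_i\mu_2(D_i)$ and $\lambda_j$ is simple and nondegenerate, then $\nu(\varphi_j^w)\ge j-\beta$.
\end{enumerate}
\end{thm}

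Conjecture 1.1 of \cite{BCM} asserts that the first $M+1$ eigenfunctions of a tree are Courant sharp, and that the tree alone does not decide the next one. Its assumptions are simplicity and nonvanishing for \eqref{eq:graph}, isolation of $\lambda_{M+1}$, and nondegeneracy of the data at the attachment points. The last is not spelled out there, and we take it in the sense defined above.

\begin{cor}\label{cor:conj}
Let the graph be a tree and the widths be equal. Suppose that no eigenvector of \eqref{eq:graph} has a zero entry, and that $\lambda_{M+1}$ is simple and nondegenerate. Then $\varphi_1^w,\dots,\varphi_{M+1}^w$ are Courant sharp for small $w$.

Every tree with $M\ge2$ vertices carries two such chain domains, differing only in one chamber, such that for small $w$ the eigenfunction $\varphi_{M+2}^w$ is Courant sharp on one and not on the other.
\end{cor}

For chambers joined in a line we need less. The first assertion below was conjectured in the introduction of \cite{BCM23}.

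\begin{thm}\label{thm:line}
Let the graph be a path, with unrelated widths. Then $\varphi_1^w,\dots,\varphi_M^w$ are Courant sharp for small $w$.

Let $\lambda=\lambda_j>0$ have any multiplicity. Assume that
\begin{enumerate}
\item[(T)] no eigenfunction of a chamber with eigenvalue $\lambda$ vanishes at an attachment point, and $G_i(q,p;\lambda)\neq0$ whenever $\lambda$ is not an eigenvalue of $D_i$ and $p\ne q$ are attachment points of $D_i$.
\end{enumerate}
Then $\nu(\varphi_j^w)\ge M+1+\sum_eN_e$ for small $w$. In particular, $\varphi_{M+1}^w$ is Courant sharp if $\lambda_{M+1}$ satisfies (T).
\end{thm}

Section \ref{ex:Green} shows that the condition on the Green's functions cannot be dropped from Theorem \ref{thm:chain} i), even for straight necks and $j=M+1$. That example uses unrelated widths, and we do not decide whether the condition can be dropped for equal widths. We also do not determine where in the range \eqref{eq:main} the deficiency falls when there are crossings.

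\subsection{Outline of the paper}
Section \ref{sec:Green} collects the properties of the limiting functions in a chamber. Section \ref{sec:approx} states the convergence results and identifies the limits. Section \ref{sec:count} counts nodal domains and proves the theorems and corollaries. The convergence results are proved in Section \ref{sec:junction}, and Section \ref{sec:examples} contains the examples.

\section{Green's functions and profiles}\label{sec:Green}

We use the following standard facts about weak solutions of $-\Delta v=k\in L^2$ with the Neumann condition on a Lipschitz boundary. Locally and up to the boundary, $v$ is H\"older continuous, with a bound in terms of $\norm v_{L^2}+\norm k_{L^2}$. Where the boundary is smooth, the same bound holds in $H^2$. Nonnegative solutions of $(\Delta+\lambda)v=0$ satisfy Harnack's inequality up to the boundary. See \cite[Chapter 8]{GT}; the H\"older and Harnack estimates at the boundary follow by flattening and even reflection. Nodal domains may be counted in the closure of a Lipschitz domain without changing their number, and we do so.

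Fix a chamber $D$, and let $R=(1-\Delta)^{-1}$ be its Neumann resolvent, which is compact on $L^2(D)$. For an attachment point $p$, define $\Gamma_p\in L^2(D)$ by $\int\Gamma_pk=(Rk)(p)$. This is the Green's function of $1-\Delta$, and $\Gamma_p=-\pi^{-1}\log|x-p|+O(1)$ near $p$.

\begin{defn}
A profile at energy $\lambda\ge0$, with charges $c_p\in\R$ at the attachment points of $D$, is a function $f\in L^2(D)$ such that
\begin{equation}\label{eq:profile}
f=(\lambda+1)Rf+\sum_pc_p\Gamma_p .
\end{equation}
The points with $c_p\ne0$ are its poles.
\end{defn}

Away from its poles, $f$ solves $(\Delta+\lambda)f=0$ with the Neumann condition. It is continuous from $\bar D$ to $[-\infty,\infty]$, and is infinite with the sign of $c_p$ at a pole. A nonzero profile without poles is an eigenfunction. If $\lambda$ is not an eigenvalue, the charges determine $f$, and $G(\cdot,p;\lambda)$ is the profile with one unit charge at $p$. Pairing \eqref{eq:profile} with an eigenfunction $\psi$ of eigenvalue $\mu$ gives
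\begin{equation}\label{eq:pair}
(\mu-\lambda)\int_Df\psi=\sum_pc_p\psi(p).
\end{equation}
In particular $\int G=-1/\lambda$. The part of $G$ orthogonal to the constants stays bounded in $L^2$ as $\lambda\to0$, so \eqref{eq:profile} gives, for $q\ne p$,
\begin{equation}\label{eq:small}
G(q,p;\lambda)=-(\lambda|D|)^{-1}+O(1)\quad\text{as }\lambda\to0 .
\end{equation}

For Green's functions, parts 2) and 3) of the next proposition are \cite[Proposition 2.2]{BCM}.

\begin{prop}\label{prop:Green}
Let $f$ be a nonzero profile on $D_i$.
\begin{enumerate}
\item[1)] The number $\nu(f)$ is finite, and each zero of $f$ in $\bar D_i$ lies in the closure of a positive and of a negative nodal domain. Hence $\unu(f)\le\nu(f)$, with equality if $f$ has no crossings.
\item[2)] If $\lambda>0$, then $f$ changes sign, so $\unu(f)\ge2$.
\item[3)] If $\lambda>0$ and $f$ is an eigenfunction or a Green's function, then $\nu(f)\le N_i+1$.
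\item[4)] If $\lambda=0$, then the charges sum to zero, and either $f$ is constant or every nodal domain contains a pole.
\end{enumerate}
\end{prop}

\begin{proof}
If a nodal domain $V$ contains no pole, then $f1_V\in H^1(D_i)$ has Rayleigh quotient $\lambda$. By min-max, the number of such domains is at most the number of eigenvalues that are $\le\lambda$. This gives finiteness, and 3) for Green's functions. For eigenfunctions, 3) is Courant's theorem. If $\lambda=0$, then $f1_V$ must be constant, which with \eqref{eq:pair} gives 4).

If $f$ had one sign near a zero, it would vanish near that zero by Harnack's inequality, and then everywhere by analyticity. This proves 1). Finally, if $f\ge0$, then all $c_p\ge0$, and \eqref{eq:pair} with $\psi=1$ gives $\lambda\int f\le0$. This proves 2).
\end{proof}

\section{Approximating the eigenfunctions of $\Omega(w)$}\label{sec:approx}

From now on we work along sequences with $w\to0$. To prove a statement for small $w$, it suffices to show that every such sequence has a subsequence along which it holds. We pass to subsequences freely, and assume that the ratios of the positive quantities that occur converge in $[0,\infty]$.

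In a neck we use the coordinates $(s,t)$, and say that $v\to g$ \emph{in $Q_e$} if
\[
\int_0^{L_e}\sup_{t\in I_e}|v(s,t)-g(s)|^2\,ds\to0 .
\]
We say that $v\to f$ \emph{in $D_i$} if the convergence holds in $L^2(D_i)$, and uniformly on compact subsets of $\bar D_i$ that contain no attachment point.

The limiting spectrum is the spectrum of the form $\mathcal E(V)=\sum\int|\nabla V_i|^2+\sum\int h_e|V_e'|^2$, with domain and underlying Hilbert space
\[
\mathcal V=\bigoplus_iH^1(D_i)\oplus\bigoplus_eH_0^1(0,L_e),\qquad \mathcal H=\bigoplus_iL^2(D_i)\oplus\bigoplus_eL^2(h_e\,ds).
\]
For dumbbells, the following spectral convergence is due to Jimbo and Arrieta \cite{Jim,Arr}.

\begin{prop}\label{prop:spec}
A sequence $v$ bounded in $H^1(\Omega(w))$ has a subsequence with a limit $V\in\mathcal V$, in the sense that $v\to V_i$ in $L^2(D_i)$ and $w_e^{1/2}v\to V_e$ in $Q_e$. Under this convergence $L^2$ inner products tend to those of $\mathcal H$, and $\mathcal E(V)\le\liminf\int|\nabla v|^2$. Moreover, $\lambda_j^w\to\lambda_j$, and every limit of $\varphi_j^w$ is an eigenvector of $\mathcal E$ with eigenvalue $\lambda_j$.
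\end{prop}

The next proposition is the main analytic tool. It allows the pieces to be normalized at very different scales. Let $u$ be eigenfunctions of $\Omega(w)$ with eigenvalues $\Lambda\to\lambda$, and put
\[
A_e=w_e^{-1/2}\norm u_{H^1(Q_e)},\qquad B_i=\norm u_{L^2(D_i)}.
\]
These numbers are positive, by analyticity.

\begin{prop}\label{prop:local}
Choose scales $a_e\ge A_e$ and $b_i\ge B_i$, with $b_i\ge w_ea_e$ whenever $e$ is attached to $D_i$. Along a subsequence, $u/a_e\to g_e$ in $Q_e$ and $u/b_i\to f_i$ in $D_i$, where $g_e$ solves \eqref{eq:ode} and $f_i$ is a profile at energy $\lambda$. If $e$ is attached to $D_i$ at $p$, then:
\begin{enumerate}
\item[1)] The charge of $f_i$ at $p$ is $\pa g_e(p)\lim w_ea_e/b_i$.
\item[2)] If $a_e=O(b_i)$, then $f_i(p)=g_e(p)\lim a_e/b_i$.
\item[3)] If $B_i=o(a_e)$, then $g_e(p)=0$. If $B_i=o(w_ea_e)$, then $g_e\equiv0$.
\item[4)] If $a_e=A_e$, and $B_i=O(a_e)$ for the chambers at both ends of $e$, then $g_e\not\equiv0$.
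\end{enumerate}
Finally, for each eigenfunction $\psi$ of $D_i$ with eigenvalue $\mu$,
\begin{equation}\label{eq:shift}
(\mu-\Lambda)\int_{D_i}u\psi=\sum_{p\in\pa D_i}w_ea_e\big(\pa g_e(p)\psi(p)+o(1)\big).
\end{equation}
\end{prop}

We prove these two propositions in Section \ref{sec:junction}. Here we apply the second with three choices of scales. Call a collection $(f_i,g_e)$ \emph{regular} if every $g_e\not\equiv0$, and every $f_i$ has a pole or a nonzero value at each attachment point of $D_i$.

\begin{prop}\label{prop:simple}
Let $\lambda_j>0$ be simple in the limiting spectrum, and let the widths be equal or the graph be a tree. For $u=\varphi_j^w$, the scales can be chosen so that $(f_i,g_e)$ is a nonzero multiple of the collection defined by \eqref{eq:system}.
\end{prop}

\begin{proof}
There are positive weights with $\omega_e=\omega_i$ at each outlet and $\omega_i=w_e\omega_e$ at each inlet. For equal widths take $\omega=w^d$. On a tree, define them successively, starting from the source. Let $a$ be the largest of the numbers $A_e/\omega_e$ and $B_i/\omega_i$, and set $a_e=a\omega_e$ and $b_i=a\omega_i$.

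By Proposition \ref{prop:local} 1)--3), at an outlet $f_i$ has no charge and $f_i(p)=g_e(p)$. At an inlet the charge is $\pa g_e(p)$, and $g_e(p)=0$. So the limit on the source is a multiple of its eigenfunction, and it determines the other limits through \eqref{eq:system}.

It remains to see that some limit is nonzero. If the maximum defining $a$ is attained at $D_i$, then $\norm{f_i}_{L^2}=1$. If it is attained at $e$, then $a_e=A_e$ and $B_i\le b_i\le a_e$ at both ends, so $g_e\not\equiv0$ by 4).
\end{proof}

\begin{prop}\label{prop:path}
Let the graph be a path, and let $\lambda=0$ or let $\lambda$ satisfy (T). With the scales $a_e=A_e$ and $b_i=\max(B_i,\max_{e\ni i}w_eA_e)$, the collection $(f_i,g_e)$ is regular.
\end{prop}

\begin{proof}
First, a profile $f$ with $f(q)=0$ at an attachment point $q$ vanishes identically. Indeed, it has at most one charge $c$, at the other attachment point $p$. If $\lambda$ is not an eigenvalue of the chamber, then $f=cG(\cdot,p;\lambda)$, and (T) gives $c=0$. If it is, then no eigenfunction vanishes at an attachment point; this holds for $\lambda=0$ as well. So $c=0$ by \eqref{eq:pair}, and then $f=0$.

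Call $e$ dead if $g_e\equiv0$. By Proposition \ref{prop:local} 3), a neck attached to $D_i$ that is not dead has $w_eA_e=O(B_i)$. Suppose that there are dead necks, and among the chambers at their ends let $D_i$ have the largest $B_i$. By 4), every dead neck has $A_e=o(B_i)$. Hence $b_i=O(B_i)$ and $f_i\not\equiv0$. But by 2), $f_i$ vanishes where a dead neck is attached, a contradiction.

So no neck is dead. Then $b_i=O(B_i)$ and $f_i\not\equiv0$ for all $i$, and the first paragraph gives regularity.
\end{proof}

The third choice recovers the graph limit of Jimbo and Morita \cite{JM}.

\begin{prop}\label{prop:zero}
Let the widths be equal, $j\le M$ and $u=\varphi_j^w$. The scales can be chosen so that the $f_i$ are constants $x_i$ forming a $j$-th eigenvector of \eqref{eq:graph}, and each $g_e$ is monotone with end values $x_i$, $x_{i'}$.
\end{prop}

\begin{proof}
Take all scales equal to $a=\max(A_e,B_i)$. There are no charges and $\lambda=0$, so each $f_i$ is a constant $x_i$. By 2), $g_e$ has end values $x_i,x_{i'}$. Since $h_eg_e'$ is constant, $\pa g_e=c_e(x_{i'}-x_i)$ at the end in $D_i$. As in Proposition \ref{prop:simple}, some limit is nonzero, so $x\ne0$.

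Now \eqref{eq:shift} with $\psi=1$ shows that $\lambda_j^w/w$ has a finite limit $\theta$, and that \eqref{eq:graph} holds. Take a common subsequence for $j=1,\dots,M$. The $M$ vectors obtained are orthogonal for the weights $|D_i|$, because the $\varphi_j^w$ are orthogonal. Their eigenvalues are nondecreasing in $j$, so they form an ordered eigenbasis.
\end{proof}

\section{Counting nodal domains}\label{sec:count}

Let $(f_i,g_e)$ be regular. Then $f_i$ has a fixed sign $\sigma_p$ near each attachment point $p$. For a neck with ends $p,p'$, let $Z_e$ be the number of sign changes in the sequence formed by $\sigma_p$, the successive signs of $g_e$ on $(0,L_e)$, and $\sigma_{p'}$. By Sturm's theorems, $g_e$ has at least $N_e$ interior zeros, and exactly $N_e$ if it vanishes at an end. In particular $Z_e\ge N_e$.

In this section, $\bff:X\to[-\infty,\infty]$ denotes a continuous function that equals $f_i$ on $\bar D_i$ and has exactly $Z_e$ zeros on the curve $e$, each a sign change. A neck with $Z_e\ge1$ adds $Z_e-1$ nodal domains to those of the $f_i$. A neck with $Z_e=0$ joins two of them, which lowers the count by at most one, and by exactly one on a tree. The same is true of the components of $\{\bff\ge0\}$ and $\{\bff\le0\}$. Therefore
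\begin{align}
\unu(\bff)&\ge\sum_i\unu(f_i)+\sum_e(Z_e-1),\label{eq:glue1}\\
\nu(\bff)&=\sum_i\nu(f_i)+\sum_e(Z_e-1)\quad\text{on a tree.}\label{eq:glue2}
\end{align}
If no $f_i$ has crossings, then neither does $\bff$, and $\unu(\bff)=\nu(\bff)$.

Near an attachment point, say the end $s=0$ of $e$, extend $F_e$ to a chart in which the chamber is $\{s<0\}$. For small $r>0$, let $U_p=F_e((-r,0]\times(-r,r))$, and let the arc $\gamma_p$ be its relative boundary in the closed chamber. A \emph{cut} is an arc $\gamma_p$ or a cross-section $F_e(\{s\}\times\bar I_e)$.

\begin{lemma}\label{lem:count}
Suppose that the limits in Proposition \ref{prop:local} are regular. Then, along a subsequence,
\[
\unu(\bff)\le\nu(u)\le\nu(\bff),\qquad \nu^\pm(u)\le\nu^\pm(\bff).
\]
Each neck has a sequence of cuts, running from $\gamma_p$ to $\gamma_{p'}$, on which $u$ has no zeros and along which it changes sign $Z_e$ times. The sign of $u$ on $\gamma_p$ is $\sigma_p$.
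\end{lemma}

We will also vary the intervals $I_e$ while keeping their lengths positive. For closed surfaces, the semicontinuity in the next lemma is in \cite{MMS}.

\begin{lemma}\label{lem:cont}
Let the intervals $I_e$ tend to intervals $I_e^0$ of positive length, and suppose that the $j$-th eigenvalue of the limiting domain is simple. Then, after identifying the closed domains by homeomorphisms and choosing signs, the $j$-th eigenfunctions converge uniformly. The counts $\nu^+$ and $\nu^-$ are upper semicontinuous.
\end{lemma}

The nodal domains of a vector $x$ without zero entries are the components of the graph that remain after deleting the edges on which $x$ changes sign. Part 1) below is due to Fiedler \cite{Fie} for trees and to Berkolaiko \cite{Ber} in general. Band \cite{Band} proved the analogue of 2) for the number of sign changes.

\begin{lemma}\label{lem:graph}
Suppose that no eigenvector of \eqref{eq:graph} has a zero entry. Then the eigenvalues are simple, and:
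\begin{enumerate}
\item[1)] The $j$-th eigenvector has at least $j-\beta$ nodal domains.
\item[2)] If it has $j$ nodal domains for every $j$, then the reduced graph is a tree.
\end{enumerate}
On a tree, the hypothesis holds for all $(c_e)$ outside the zero set of a nonzero polynomial.
\end{lemma}

We prove the theorems first, and the three lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $\lambda_j$ be nondegenerate. Every neck other than the source has an outlet, so every $g_e\not\equiv0$. At an inlet, $g_e(p)=0$, so the charge $\pa g_e(p)$ is nonzero. Thus the collection is regular. At both inlets and outlets, $\sigma_p$ is the sign of $g_e$ near $p$. So $Z_e$ is the number of interior zeros of $g_e$, and the function $\bff$ of this section can be taken with the same signs as the one in the introduction.

Proposition \ref{prop:simple} and Lemma \ref{lem:count} give $\unu(\bff)\le\nu(\varphi_j^w)\le\nu(\bff)$. By \eqref{eq:glue1} and Proposition \ref{prop:Green} 2),
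\begin{equation}\label{eq:lower}
\unu(\bff)\ge2M+\sum_eN_e-K=M+1-\beta+\sum_eN_e .
\end{equation}
This proves ii).

On a tree every neck has an inlet, so $Z_e=N_e$. Since $\lambda_j$ is simple,
\begin{equation}\label{eq:index}
j=1+\sum_iN_i+\sum_eZ_e .
\end{equation}
As $K=M-1$, subtracting \eqref{eq:glue2} and \eqref{eq:glue1} from \eqref{eq:index} gives
\[
j-\nu(\bff)=\sum_i\delta(f_i),\qquad j-\unu(\bff)\le\sum_i\bar\delta(f_i).
\]
This proves i).

For iii), let $\lambda_j=\mu_k(D_i)$, so that $k=N_i+1$. By Proposition \ref{prop:spec} and interior regularity, $\varphi_j^w\to\pm\psi$ locally uniformly in the open set $D_i$. Exhaust the part in $D_i$ of each nodal domain of $\psi$ by compact connected sets, so slowly as $w\to0$ that $\varphi_j^w$ has no zero on them. At most $\nu(\psi)$ nodal domains of $\varphi_j^w$ meet these sets.

Suppose that there are $n$ others along a sequence. The normalized restrictions of $\varphi_j^w$ to them have limits in $\mathcal V$ that are orthonormal and vanish on $D_i$. On the span of these limits, $\mathcal E\le\lambda_j\norm\cdot^2$. The pieces other than $D_i$ have $j-k$ eigenvalues that are $\le\lambda_j$, so $n\le j-k$. Hence $\nu(\varphi_j^w)\le\nu(\psi)+j-k=j-\delta(\psi)$.
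\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dumbbell}]
The hypothesis is (T), so Proposition \ref{prop:path} gives regular limits $(f_1,g,f_2)$ for $u=\varphi_j^w$. We will show that the $f_i$ are multiples of the functions in the theorem and that \eqref{eq:index} holds. Then \eqref{eq:main} follows as above.

Put $\rho_i=1$ if $\lambda$ is an eigenvalue of $D_i$, and $\rho_i=0$ otherwise. Define $\rho_e$ similarly for the neck. The hypothesis forces $\lambda$ to be at most simple on each end, so its multiplicity is $m=\rho_1+\rho_2+\rho_e$. Write $\sigma_i=\sigma_{p_i}$ and $\xi=\lim(\Lambda-\lambda)/w\in[-\infty,\infty]$.

\emph{Step 1. The angles at the two ends.} We claim that there are $\alpha_i\in[0,\pi]$ such that $\sigma_i(g(p_i),\pa g(p_i))$ is a positive multiple of $(\sin\alpha_i,\cos\alpha_i)$, and
\begin{equation}\label{eq:alpha}
\alpha_i=0\ \text{ if }\rho_i=0,\qquad \xi=-\psi_i(p_i)^2\cot\alpha_i\ \text{ if }\rho_i=1 .
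\end{equation}
Here $\psi_i$ is the normalized eigenfunction with $\psi_i(p_i)>0$, and $\cot0=+\infty$, $\cot\pi=-\infty$.

If $\rho_i=0$, then $f_i$ is a nonzero multiple of $G_i$. By Proposition \ref{prop:local} 1), $\sigma_i\pa g(p_i)>0$ and $b_i=O(wa_e)$. So $g(p_i)=0$ by 3), and $\alpha_i=0$.

If $\rho_i=1$, then $f_i$ has no charge by \eqref{eq:pair}, so $f_i=\sigma_ic\psi_i$ with $c>0$. By \eqref{eq:shift},
\[
\frac{\Lambda-\lambda}{w}=-\frac{a_e}{c\,b_i}\big(\sigma_i\pa g(p_i)\psi_i(p_i)+o(1)\big).
\]
If $a_e/b_i$ is bounded, then 2) gives $c\psi_i(p_i)=\sigma_ig(p_i)\lim a_e/b_i$. So $\sigma_ig(p_i)>0$, and \eqref{eq:alpha} follows. If $a_e/b_i\to\infty$, then $g(p_i)=0$ by 3). So $\pa g(p_i)\ne0$, and $\xi$ is infinite with the sign of $-\sigma_i\pa g(p_i)$. This is again \eqref{eq:alpha}.

\emph{Step 2. The range of $Z_e$.} Choose the sign of $u$ so that $\sigma_1=1$, and let $p_1$ be the end $s=0$. The Pr\"ufer angle $\vartheta(s)$ of a solution is defined by requiring $(g,h_eg')$ to be a positive multiple of $(\sin\vartheta,\cos\vartheta)$. It satisfies $\vartheta'=h_e^{-1}\cos^2\vartheta+\lambda h_e\sin^2\vartheta>0$.

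Let $\Theta(\alpha)$ be the value of $\vartheta(L_e)$ when $\vartheta(0)=\alpha$. Then $\Theta$ is strictly increasing and $\Theta(\pi)=\Theta(0)+\pi$. Also $N_e\pi<\Theta(0)\le(N_e+1)\pi$, with equality exactly when $\rho_e=1$.

For our solution, $\Theta(\alpha_1)+\alpha_2$ is a multiple of $\pi$. The multiples of $\pi$ lying strictly between it and $0$ correspond to the sign changes counted by $Z_e$. This includes a sign change at $p_i$, which occurs exactly when $\alpha_i=\pi$. Hence
\begin{equation}\label{eq:prufer}
\Theta(\alpha_1)+\alpha_2=(Z_e+1)\pi .
\end{equation}
Since $0\le\alpha_i\le\rho_i\pi$, it follows that $N_e\le Z_e\le N_e+m-1$.

\emph{Step 3. Ordering.} The indices $j$ with $\lambda_j=\lambda$ are the $m$ consecutive integers starting at $1+N_1+N_2+N_e$. For $m=1$, Step 2 gives \eqref{eq:index}.

Let $m\ge2$, so that some $\rho_i=1$. Treat the $m$ eigenfunctions along a common subsequence. Their values of $\xi$ are nondecreasing in $j$. By \eqref{eq:alpha} and \eqref{eq:prufer}, $\xi$ determines $\alpha_1$, $\alpha_2$ and $Z_e$, and hence $\sigma_2=(-1)^{Z_e}$. So it determines each of $f_1$, $g$, $f_2$ up to a positive factor. Two eigenfunctions with the same $\xi$ would therefore have a positive inner product on each of $D_1$, $Q_e$ and $D_2$ for small $w$, contradicting orthogonality.

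Thus $\xi$ is strictly increasing in $j$, and the $\lambda_j^w$ are simple. The left side of \eqref{eq:prufer} is strictly increasing in $\xi$, so $Z_e$ is strictly increasing in $j$. It must therefore take the values $N_e,\dots,N_e+m-1$ in order. This is \eqref{eq:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
In i), the limits in Proposition \ref{prop:zero} are regular. We have $Z_e=1$ if $x$ changes sign on $e$, and $Z_e=0$ otherwise. By Lemma \ref{lem:count}, $\nu(\varphi_j^w)$ equals the number of nodal domains of $x$. Passing to the reduced graph, and adding the $c_e$ of parallel edges, changes neither this number nor \eqref{eq:graph}. So i) follows from Lemma \ref{lem:graph} and Courant's theorem.

In ii), every $N_i=1$, so $j=M+1+\sum N_e$. Apply Theorem \ref{thm:chain} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
The bound for $\lambda>0$ follows from Proposition \ref{prop:path}, Lemma \ref{lem:count} and \eqref{eq:lower}.

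Now let $j\le M$, and let $D_1$ be an end chamber. We claim that for small $w$, every eigenfunction $u$ with eigenvalue $\lambda_j^w$ has $\int_{D_1}u\ne0$, and has alternating signs on $\nu(u)$ cuts listed in order along the chain.

Indeed, the limits in Proposition \ref{prop:path} are regular. By Proposition \ref{prop:Green} 4), each $f_i$ is either a nonzero constant, or has two poles of opposite signs and exactly two nodal domains. In particular $f_1$ is a nonzero constant. Along the cuts of Lemma \ref{lem:count}, $u$ changes sign
\[
\sum_i(\nu(f_i)-1)+\sum_eZ_e=\nu(\bff)-1
\]
times, by \eqref{eq:glue2}. Each cut separates the earlier cuts from the later ones, so $\nu(u)\ge\nu(\bff)$. The reverse inequality is in Lemma \ref{lem:count}, and the claim follows.

Let the claim hold for $w<w_0$. Then $\lambda_j^w$ is simple, since a larger eigenspace would contain a nonzero function with zero integral over $D_1$. By Lemma \ref{lem:cont}, $\nu(\varphi_j^w)$ is upper semicontinuous in the intervals. It is also lower semicontinuous, because the alternating signs on the cuts persist under uniform convergence. The set of choices of intervals with $w<w_0$ is connected, so $\nu(\varphi_j^w)$ is constant on it.

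To find the constant, take $w_e$ proportional to fixed numbers $\kappa_e>0$. This is the case of equal widths with $c_e$ replaced by $\kappa_ec_e$. For generic $\kappa_e$, Lemma \ref{lem:graph} and Theorem \ref{thm:low} i) show that the constant is $j$.
\end{proof}

We now prove the lemmas. As in \cite{BL,BCM}, the count rests on excluding small nodal domains.

\begin{proof}[Proof of Lemma \ref{lem:count}]
Choose $r$ so small that $f_i$ has the sign $\sigma_p$ on $\bar U_p$. Along a subsequence, $\sup_t|u/a_e-g_e|\to0$ for almost every $s$. Choose finitely many such $s$ with $g_e(s)\ne0$, including one in each nodal interval of $g_e$, which divide $[0,L_e]$ into intervals shorter than $r$. For small $w$, $u$ has the sign of $g_e$ on these cross-sections, and the sign $\sigma_p$ on $\gamma_p$. These are the required cuts.

They divide the extended neck $\bar U_p\cup\bar Q_e\cup\bar U_{p'}$ into closed cells, each bounded by two cuts. If $v$ vanishes on both cuts of a cell, then $\int v^2\le Cr^2\int|\nabla v|^2$ on the cell, with $C$ independent of $r$ and $w$. To see this, integrate in $s$ from a cut; in an end cell, do so separately in $U_p$ and in the neck. The restriction of $u$ to a nodal domain has Rayleigh quotient $\Lambda$. So if $r$ is fixed with $Cr^2(\lambda+1)<1$, every component of $\{u\ne0\}$ in a cell contains one of its cuts.

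If the two cuts have the same sign, then $u$ does not change sign in the cell, and by Harnack's inequality it has no zero there. If they have opposite signs, there are exactly two components. Hence $\{u\ne0\}$ has exactly $Z_e+1$ components in the extended neck, the first containing $\gamma_p$ and the last containing $\gamma_{p'}$. This is the same pattern as that of $\bff$ on the corresponding part of $X$.

Define $\bfu$ on $X$ to be $u/b_i$ on $\bar D_i\setminus\bigcup U_p$, and $\bff$ elsewhere. By the above, $\nu^\pm(\bfu)=\nu^\pm(u)$. Also $\bfu-\bff\to0$ uniformly.

For the lower bound, take disjoint open neighborhoods of the finitely many components of the compact set $\{\bff\ge0\}$. Outside them $\bff$ is bounded above by a negative number, so for small $w$ they cover $\{\bfu>0\}$. Each contains a point where $\bff>0$, by Proposition \ref{prop:Green} 1), and so meets $\{\bfu>0\}$. The same argument applies to the negative sign. Thus $\nu(u)\ge\unu(\bff)$.

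For the upper bound, choose a compact connected set $C_V$ in each nodal domain $V$ of $\bff$. We can arrange that the union of these sets contains every $\bar U_p$, meets every nodal interval on the curves, and omits area less than $\varepsilon$ from the chambers. For small $w$, $\bfu$ has the sign of $\bff$ on each $C_V$. A nodal domain of $\bfu$ that meets no $C_V$ is then a nodal domain of $u$ inside one chamber, of area less than $\varepsilon$. The restriction $v$ of $u$ to it satisfies, by Sobolev's inequality in the chamber,
\[
\norm v_{L^2}^2\le\varepsilon^{1/2}\norm v_{L^4}^2\le C\varepsilon^{1/2}(1+\Lambda)\norm v_{L^2}^2 .
\]
This is impossible for small $\varepsilon$. Hence $\nu^\pm(u)\le\nu^\pm(\bff)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
In the extended chart of each neck, take the affine change of $t$ that maps $I_e^0$ to $I_e$, and cut it off away from the neck. This gives diffeomorphisms between the domains that tend to the identity in $C^1$. Pulling back, we obtain eigenvalue problems on a fixed Lipschitz domain with uniformly convergent coefficients. A simple eigenfunction therefore converges in $L^2$ up to sign, and then uniformly by the H\"older estimate. Upper semicontinuity follows from the last paragraph of the preceding proof, with Sobolev's inequality on the fixed domain.
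\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
A multiple eigenvalue would have an eigenvector with a zero entry, so the eigenvalues $\theta_j$ are simple. Let $x$ be the $j$-th eigenvector. The form
\[
\mathsf q_j(y)=\sum_{e=ii'}c_e(y_i-y_{i'})^2-\theta_j\sum_i|D_i|y_i^2
\]
has negative index $j-1$ and kernel $\R x$. For $y_i=x_i\phi_i$, equation \eqref{eq:graph} gives the standard identity
\begin{equation}\label{eq:ground}
\mathsf q_j(y)=\sum_{e=ii'}c_ex_ix_{i'}(\phi_i-\phi_{i'})^2 .
\end{equation}
So $x$ changes sign on at least $j-1$ edges. Deleting them leaves at least $M-(K-j+1)=j-\beta$ components. This proves 1).

For 2), assume that the graph is reduced and has a cycle. Let $\mathcal B$ be a maximal $2$-edge-connected subgraph containing it, with $b\ge3$ vertices. Each component of the rest of the graph is joined to $\mathcal B$ by a single edge. Write $\phi=\phi'+\phi''$, where $\phi''=0$ on $\mathcal B$, and $\phi'$ is constant on each such component together with its neighbor in $\mathcal B$.

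By \eqref{eq:ground}, $\mathsf q_j$ is then the direct sum of two forms. The first is the sum in \eqref{eq:ground} over the edges of $\mathcal B$; call its negative index $k_j$. The second is the restriction of $\mathsf q_j$ to vectors vanishing on $\mathcal B$. It is nondegenerate, as the kernel of $\mathsf q_j$ is $\R x$, and its negative index $n_j$ is nondecreasing in $j$.

Since $k_j+n_j=j-1$, we have $k_1=0$ and $k_{j+1}\le k_j+1$. The $M$-th eigenvector has $M$ nodal domains, so it changes sign on every edge. Hence the graph is bipartite and $k_M=b-1$. It follows that $k_j=b-2$ for some $j$.

For this $j$, \eqref{eq:ground} shows that $\mathsf q_j\le0$ on the span of the restrictions of $x$ to its nodal domains. So at most $n_j$ nodal domains miss $\mathcal B$, and at least $j-n_j=b-1$ meet it. Thus $x$ keeps its sign on at most one edge of $\mathcal B$. It does so on exactly one, because $k_j\ne b-1$. A cycle through that edge has an even number of sign changes, and hence odd length. This contradicts bipartiteness.

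Finally, suppose that an eigenvector on a tree has a zero entry. Some zero vertex has a nonzero neighbor, and hence two, by \eqref{eq:graph}. So two branches at that vertex, with the Dirichlet condition imposed there, have a common eigenvalue. Multiplying the $c_e$ of one branch by a constant multiplies its eigenvalues, which are positive, by that constant. The resultant of the two characteristic polynomials is therefore a nonzero polynomial in $(c_e)$. Take the product over all vertices and pairs of branches.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dumbbell}]
Use \eqref{eq:main}, $\bar\delta(f_i)\le N_i-1$ and $j\ge1+N_1+N_2+N_e$. If $\lambda_j\le\min_i\mu_2(D_i)$, then $N_1=N_2=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
We always have $\lambda_{M+1}\le\min_i\mu_2(D_i)$, so the first assertion is Theorem \ref{thm:low} with $\beta=0$. The two domains are constructed in Section \ref{ex:next}.
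\end{proof}

\section{Estimates at the junctions}\label{sec:junction}

In this section we prove Propositions \ref{prop:spec} and \ref{prop:local}. Each estimate concerns one neck, so we drop the index $e$ and write $w$ for its width. Constants do not depend on any of the widths. We put
\[
q_U(u,v)=\int_U(\nabla u\cdot\nabla v-\Lambda uv).
\]

\subsection{Limits in a neck}

\begin{lemma}\label{lem:neck}
Let $w^{-1}\norm v_{H^1(Q)}^2$ be bounded. Along a subsequence, $v\to g$ in $Q$ for some $g\in H^1(0,L)$, the averages of $v$ over $t\in I$ tend to $g$ uniformly, and
\[
\int h|g'|^2\le\liminf w^{-1}\int_Q|\nabla v|^2 .
\]
If $v$ is a multiple of the eigenfunction $u$, then for every $\eta\in C^\infty[0,L]$,
\begin{equation}\label{eq:flux}
w^{-1}q_Q(v,\eta)\to\int_0^Lh(g'\eta'-\lambda g\eta)\,ds ,
\end{equation}
and $g$ solves \eqref{eq:ode}.
\end{lemma}

\begin{proof}
The averages $\bar v(s)$ are bounded in $H^1(0,L)$, so a subsequence converges weakly and uniformly. Moreover,
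\[
\int_0^L\sup_t|v-\bar v|^2\,ds\le w\iint|\pa_tv|^2\,ds\,dt\le Cw^2 .
\]
The energy inequality follows from $|\nabla v|\ge|\pa_sv|/|\pa_sF|$ and Jensen's inequality.

In the coordinates $(s,t)$, the Dirichlet form has the matrix $\mathsf A=|\det DF|(DF^TDF)^{-1}$. Write $t=\inf I+w\tau$. Along a subsequence, $(\pa_sv,\pa_tv)$ converges weakly in $L^2((0,L)\times(0,1))$ to some $(g',k)$. So $\mathsf A(\pa_sv,\pa_tv)$ converges weakly to $J=\mathsf A(s,0)(g',k)$.

Test the eigenvalue equation with $w\zeta(s,\tau)$, where $\zeta$ is smooth and vanishes near $s=0$ and $s=L$. In the limit, $\iint J_2\,\pa_\tau\zeta=0$. As $\zeta$ is unrestricted at $\tau=0,1$, this gives $J_2=0$. Hence $g'=(\mathsf A^{-1})_{11}J_1=J_1/h$, which proves \eqref{eq:flux}. For $\eta$ of compact support in $(0,L)$, the left side of \eqref{eq:flux} is zero, so $g$ solves \eqref{eq:ode}.
\end{proof}

Let the end $s=0$ be attached to $D$ at $p$. For $\phi\in H^1(D)$, let $\bar\phi$ be the average of $\phi(0,t)$ over $I$. The trace embedding of $H^1(D)$ in $L^4(\pa D)$ gives
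\begin{equation}\label{eq:trace}
|\bar\phi|\le Cw^{-1/4}\norm\phi_{H^1(D)} .
\end{equation}
Fix a smooth $\chi(s)$ with $\chi(0)=1$ and $\chi=0$ for $s\ge L/2$. Extend $\phi$ into the neck by
\[
E_p\phi(s,t)=\bar\phi\,\chi(s)+(1-s/w)_+\big(\phi(-s,t)-\bar\phi\big).
\]
On the box $S=F((-w,0)\times I)\subset D$, Poincar\'e's inequality and scaling give $\norm{\phi-\bar\phi}_{L^2(S)}\le Cw\norm{\nabla\phi}_{L^2(S)}$. Therefore
\begin{equation}\label{eq:ext}
\norm{E_p\phi-\bar\phi\chi}_{H^1(Q)}\le C\norm{\nabla\phi}_{L^2(S)},\qquad\norm\chi_{H^1(Q)}\le Cw^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
Apply Rellich's theorem in the chambers, and Lemma \ref{lem:neck} to $w^{1/2}v$ in the necks. By \eqref{eq:trace}, the limits in the necks vanish at both ends. This gives the statements about bounded sequences.

Next, let $V\in\mathcal V$ have $V_e\in C_c^\infty(0,L_e)$. Define $v=V_i$ in $D_i$ and, in a neck with ends $p\in\pa D_i$ and $p'\in\pa D_{i'}$,
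\[
v=E_pV_i+E_{p'}V_{i'}+w^{-1/2}\big(V_e(s)+t\,\kappa(s)V_e'(s)\big),\qquad\kappa=(\pa_sF\cdot\pa_tF)(s,0).
\]
The first two terms tend to zero in $H^1(Q)$, by \eqref{eq:trace} and \eqref{eq:ext}. The gradient of the third is $w^{-1/2}(V_e'\,\pa_sF(s,0)+O(w))$. So $\norm v_{L^2}\to\norm V_{\mathcal H}$ and $\int|\nabla v|^2\to\mathcal E(V)$. Such $V$ are dense in $\mathcal V$, and min-max gives $\limsup\lambda_j^w\le\lambda_j$.

Conversely, limits $V^1,\dots,V^j$ of $\varphi_1^w,\dots,\varphi_j^w$ are orthonormal, and $\mathcal E\le(\liminf\lambda_j^w)\norm\cdot^2$ on their span. Hence $\lambda_j^w\to\lambda_j$. Finally $\mathcal E(V^k)\le\lambda_k$ for each $k$, so by induction $V^k$ is an eigenvector with eigenvalue $\lambda_k$.
\end{proof}

\subsection{The flux through a junction}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Lemma \ref{lem:neck}, applied to $u/a$, gives the limit $g$ in each neck, and $\bar u/a\to g(p)$ at each end. Define
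\[
\cF_p(\phi)=-q_Q(u,E_p\phi),\qquad\Phi_p=-q_Q(u,\chi).
\]
Testing the eigenvalue equation with $\phi$, extended into all the necks attached to $D$, gives
\begin{equation}\label{eq:weak}
q_D(u,\phi)=\sum_{p\in\pa D}\cF_p(\phi),\qquad\phi\in H^1(D).
\end{equation}

\emph{Step 1. The neck acts as a point source.} By \eqref{eq:flux} and integration by parts,
\begin{equation}\label{eq:Phi}
\Phi_p=wa\big(\pa g(p)+o(1)\big).
\end{equation}
Since $\norm u_{H^1(Q)}\le w^{1/2}a$, \eqref{eq:ext} gives
\[
|\cF_p(\phi)-\Phi_p\bar\phi|\le Cw^{1/2}a\norm{\nabla\phi}_{L^2(S)} .
\]
With \eqref{eq:trace}, this implies
\begin{equation}\label{eq:F1}
|\cF_p(\phi)|\le Cw^{1/2}a\norm\phi_{H^1(D)} .
\end{equation}
Let $D^p$ be the intersection of $D$ with a small fixed disc around $p$. If $\phi\in H^2(D^p)$, then Sobolev embedding gives
\[
\norm{\nabla\phi}_{L^2(S)}\le|S|^{3/8}\norm{\nabla\phi}_{L^8(D^p)}\le Cw^{3/4}\norm\phi_{H^2(D^p)},\qquad|\bar\phi-\phi(p)|\le Cw^{1/2}\norm\phi_{H^2(D^p)} .
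\]
Consequently,
\begin{equation}\label{eq:F2}
|\cF_p(\phi)-\Phi_p\phi(p)|\le Cw^{5/4}a\norm\phi_{H^2(D^p)} .
\end{equation}
Taking $\phi=\psi$ in \eqref{eq:weak}, and using \eqref{eq:Phi} and \eqref{eq:F2}, proves \eqref{eq:shift}.

\emph{Step 2. The limit in a chamber.} Define $z_p\in H^1(D)$ by $\langle z_p,\phi\rangle_{H^1}=\cF_p(\phi)$ for all $\phi$. By \eqref{eq:F1} and \eqref{eq:trace}, $|\bar z_p|\le Cw^{1/4}a$. For $k\in L^2(D)$ we have $\int z_pk=\cF_p(Rk)$, so \eqref{eq:F2} gives
\begin{equation}\label{eq:z}
\norm{z_p-\Phi_p\Gamma_p}_{L^2(D)}\le Cw^{5/4}a .
\end{equation}
Equation \eqref{eq:weak} says that $u=(\Lambda+1)Ru+\sum_pz_p$ in $D$. Divide by $b_i$. Since $R$ is compact, \eqref{eq:Phi} and \eqref{eq:z} show that a subsequence of $u/b_i$ converges in $L^2(D)$ to a profile with the charges stated in 1). The H\"older estimate makes the convergence uniform away from the attachment points.

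\emph{Step 3. The value at a junction.} Put $y_p=u-z_p$. By \eqref{eq:weak}, $(1-\Delta)y_p=(\Lambda+1)u$ in a fixed neighborhood of $p$ in $D$, with the Neumann condition on all of $\pa D$ there. The $H^2$ estimate and \eqref{eq:z} give
\begin{equation}\label{eq:y}
\norm{y_p}_{H^2(D^p)}\le C(B_i+wa),\qquad\text{and hence}\qquad\bar u=\bar y_p+\bar z_p=y_p(p)+o(a+B_i).
\end{equation}
If $a=O(b_i)$, then $y_p/b_i$ is bounded in $H^2(D^p)$ and tends to $f_i$ in $L^2$. So $y_p(p)/b_i\to f_i(p)$, which proves 2). If $B_i=o(a)$, then \eqref{eq:y} gives $g(p)=0$.

Suppose that $B_i=o(wa)$. Take a smooth $\phi$ supported near $p$, with $\phi(p)=1$ and $\pa_n\phi=0$ on $\pa D$. By \eqref{eq:weak},
\[
\cF_p(\phi)=-\int_Du(\Delta+\Lambda)\phi=O(B_i).
\]
Then \eqref{eq:Phi} and \eqref{eq:F2} give $\pa g(p)=0$. As $g(p)=0$ too, $g\equiv0$. This proves 3).

\emph{Step 4. Nonvanishing in a neck.} Let $p,p'$ be the ends of the neck. The function $u-E_pu-E_{p'}u$ on $Q$ has zero trace at both ends, so its extension by zero is a test function. Also $\cF_p(u)=\cF_p(y_p)+\norm{z_p}_{H^1}^2\ge\cF_p(y_p)$. Therefore
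\[
q_Q(u,u)=-\cF_p(u)-\cF_{p'}(u)\le|\cF_p(y_p)|+|\cF_{p'}(y_{p'})| .
\]
Assume the hypotheses of 4), and suppose that $g\equiv0$. By \eqref{eq:y}, $y_p(p)=o(a)$ and $\norm{y_p}_{H^2(D^p)}=O(a)$, and likewise at $p'$. By \eqref{eq:Phi} and \eqref{eq:F2}, the right side above is $o(wa^2)$. So is $\norm u^2_{L^2(Q)}$. Thus
\[
wa^2=\norm u_{H^1(Q)}^2=q_Q(u,u)+(\Lambda+1)\norm u_{L^2(Q)}^2\le o(wa^2),
\]
a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

The first example completes the proof of Corollary \ref{cor:conj}. The other two show that the conditions at the attachment points are needed.

\subsection{The $(M+2)$-nd eigenfunction}\label{ex:next}
Given a tree, let $D_1$ correspond to a leaf. Place all the necks and the other chambers below the horizontal axis, with the neck of $D_1$ ending on that axis at the origin. Let
\[
D_1=(-\ell/8,7\ell/8)\times(0,\rho\ell),\qquad\rho\in\{1/3,2/3\}.
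\]
In both cases $\mu_2(D_1)=\pi^2/\ell^2$. For $\rho=1/3$, $\mu_3(D_1)=4\pi^2/\ell^2$, and its eigenfunction has three nodal domains. For $\rho=2/3$, $\mu_3(D_1)=9\pi^2/(4\ell^2)$, and its eigenfunction has two. These eigenvalues are simple, and their eigenfunctions have no crossings and are nonzero at the origin.

For large $\ell$, they are the simple limiting eigenvalues $\lambda_{M+1}$ and $\lambda_{M+2}$. They are nondegenerate by \eqref{eq:small}, and $N_i=1$ for $i\ne1$. Theorem \ref{thm:chain} i) gives, for small $w$,
\[
\nu(\varphi_{M+2}^w)=M+2\ \text{ if }\rho=1/3,\qquad\nu(\varphi_{M+2}^w)=M+1\ \text{ if }\rho=2/3 .
\]
Rescaling $t$ in each $F_e$ affects none of this. By Lemma \ref{lem:graph}, a generic rescaling ensures that, for both domains, no eigenvector of \eqref{eq:graph} has a zero entry.

\subsection{An eigenfunction that vanishes at the attachment point}\label{ex:odd}
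Take the neck $(-w/2,w/2)\times[-1,1]$ and the ends
\[
D_1=(-\ell/2,\ell/2)\times(1,1+\ell/4),\qquad D_2=(-\ell/4,\ell/4)\times(-1-\ell/4,-1),
\]
where $2/\ell$ is not an integer. Then $\pi^2/\ell^2$ is a simple limiting eigenvalue $\lambda_j$, with eigenfunction $\sin(\pi x_1/\ell)$ on $D_1$. For small $w$, $\varphi_j^w$ is even or odd in $x_1$, and by Proposition \ref{prop:spec} it is odd.

By Poincar\'e's inequality on horizontal segments, every odd function has Rayleigh quotient at least $\pi^2/\ell^2>\lambda_{j-1}$. So $\varphi_j^w$ is the lowest odd eigenfunction. It has one sign on each half of the dumbbell, and $\nu(\varphi_j^w)=2$. Here $j=3$ if $\ell>2$, and $j\to\infty$ as $\ell\to0$.

\subsection{A Green's function that vanishes at an outlet}\label{ex:Green}
Let $D_2$ be a disc and fix $\lambda'\in(0,\mu_2(D_2))$. Choose distinct $p,q\in\pa D_2$ so close that $G_2(q,p;\lambda')>0$. The function $G_2(q,p;\cdot)$ is analytic on $(0,\mu_2(D_2))$, and is negative near $0$ by \eqref{eq:small}. So it changes sign at some $\lambda=k^2<\lambda'$.

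Let $D_1$ be a nonsquare rectangle with $\mu_2(D_1)=\lambda$ and normalized eigenfunction $\psi$. Use straight necks with $h_e\equiv1$ and symmetric intervals, as follows.
\begin{itemize}
\item Join a point $p_1\in\pa D_1$ with $\psi(p_1)>0$ to $p$ by a short neck.
\item Join $q$ to a small chamber $D_3$ by a short neck.
\item Join points $p_4,p_5\in\pa D_1$, where $\psi\ne0$, to small chambers $D_4,D_5$ by necks of lengths $L_4,L_5$ with $0<kL_4<\pi/2<kL_5<\pi$.
\end{itemize}
The graph is a tree with $M=5$, and $\lambda=\lambda_6$ is simple. Nondegeneracy fails only because $G_2(q,p;\lambda)=0$. We claim that $\nu(\varphi_6^w)\le5$ for some arbitrarily small widths.

Let $D'$ be the chain formed by $D_4$, $D_1$ and $D_5$, with small widths $w_4,w_5$. Let $\Lambda'$ be its fourth eigenvalue, and $\Psi$ the eigenfunction that is close to $\psi$ in $D_1$. Then $\Lambda'$ is simple and $\Psi(p_1)>0$. By Theorem \ref{thm:chain} and Lemma \ref{lem:count}, $\nu(\Psi)=4$, and $\nu^\pm(\Psi)$ do not depend on $w_4,w_5$. By Proposition \ref{prop:simple} and \eqref{eq:shift},
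\[
\Lambda'-\lambda=\sum_{e=4,5}w_e\big(k\cot(kL_e)\psi(p_e)^2+o(1)\big).
\]
The two cotangents have opposite signs. So there are two arbitrarily small pairs $(w_4,w_5)$ for which the values $G_2(q,p;\Lambda')$ have opposite signs.

For each pair, regard $D'$ as a single chamber. For the chain $D',D_2,D_3$, the sixth limiting eigenvalue $\Lambda'$ is simple and nondegenerate. To the nodal domains of $\Psi$, the function $\bff$ adds a negative one in $D_2$, and one in $D_3$ whose sign is opposite to that of $G_2(q,p;\Lambda')$. So $\nu(\bff)=6$ for both pairs, but the two values of $\nu^+(\bff)$ differ. Take the remaining two necks so thin that $\nu^\pm(\varphi_6^w)\le\nu^\pm(\bff)$, as in Lemma \ref{lem:count}.

Join the two resulting width vectors by a segment. Along it all widths are small, so $\lambda_6^w$ is simple, and the condition $\int_{D_1}\varphi_6^w\psi>0$ fixes the sign continuously. Suppose that $\nu(\varphi_6^w)=6$ on the whole segment. Then $\nu^+$ and $\nu^-$, which are upper semicontinuous and have constant sum, are both constant. But at the endpoints they equal $\nu^\pm(\bff)$, a contradiction. By Courant's theorem, $\nu(\varphi_6^w)\le5$ at some point of the segment.

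\end{document}
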